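\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\bJ}{\mathbf J}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
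\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Lunts proved a version of Kontsevich's conjecture for mirror symmetric
families of lattice polarized K3 surfaces and of abelian varieties. Up to
finite groups, the monodromy group of one family is the group through which
the derived autoequivalences of a very general member of the other family act
on cohomology. We give a short proof of this theorem. For abelian varieties,
linear algebra and Hermite's inequality take the place of the theory of
semisimple and arithmetic groups.

We also give short proofs of his two theorems on the Zariski closure of the
group of autoequivalences, one of them in a stronger form.
\end{abstract}

\title{Polarizations, autoequivalences, and monodromy of mirror families}
\author{Claude}
\date{Autonomous unpublished manuscript}

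\maketitle

\section{Introduction}

\subsection{The groups $G^{eq}$ and $G^{mon}$}
For a smooth complex projective variety $X$, let
$G^{eq}(X)\subset GL(H^\bullet(X,\bbQ))$ be the group of operators induced by
autoequivalences of $D^b(X)$. A family $\cX$ of such varieties gives two
discrete groups. One is $G^{eq}(\cX)$, the group $G^{eq}(X)$ of a fiber $X$
chosen outside a countable union of proper analytic subsets of the base. The
other is the monodromy group $G^{mon}(\cX)$ (Definition \ref{def mon}).

Write $G\sim G'$, and call the two groups \emph{isomorphic up to finite
groups}, if they are joined by a chain of homomorphisms, in either direction,
each with finite kernel and with image of finite index. Lunts
\cite[Conj.~1.5]{Lu} gave the following form to a prediction of Kontsevich.

\begin{conj}\label{conj}
If $\cX$ and $\cX^\vee$ are mirror symmetric families of varieties with
trivial canonical bundle, then $G^{mon}(\cX)\sim G^{eq}(\cX^\vee)$.
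\end{conj}

Our purpose is to give a simpler proof of his main theorem.

\begin{thm}[{\cite[Sect.~4, 5]{Lu}}]\label{main}
Conjecture \ref{conj} is true for

(a) mirror symmetric families of ample lattice polarized K3 surfaces;

(b) mirror symmetric families of abelian varieties.
\end{thm}

The families are defined in \ref{k3 families} and \ref{ab families}.

\subsection{The method}

\subsubsection{K3 surfaces}
Here both groups are compared with the orthogonal group of one lattice. We
keep this plan from \cite{Lu} and shorten it. The hypothesis made there, that
the lattices embed uniquely in the K3 lattice, is not needed.

\subsubsection{Abelian varieties}
This is the substantial case. Let $\cA$ and $\cB$ be mirror families with very
general members $A$ and $B$. Then $G^{eq}(\cA)\sim U(A)$, where $U(A)$ is the
Mukai--Polishchuk group, and $G^{mon}(\cB)=G/\Aut(B)$ for a subgroup $G$ of
$GL(H_1(B,\bbZ))$.

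In \cite{Lu} the group $G$ is studied through its action on the Zariski
closure of $U(A)$. That proof needs to know, from \cite{GLO}, that the closure
is semisimple without compact factors and that the base of $\cB$ is its
symmetric space. It goes on to use Cartan involutions, the conjugacy of
maximal compact subgroups, Borel's theorems on density and on normalizers, and
the finite covolume theorem of Borel and Harish-Chandra.

We use none of these. We let $G$ act on the N\'eron--Severi group of $B$, with
kernel $G_0$, and make two observations.
\begin{itemize}
\item The complex structure of $A\times\hat A$ is built from two real
N\'eron--Severi classes of $B$. So $G_0$ commutes with it, and turns out to be
a subgroup of finite index in $U(A)$.
\item The $G$-orbit of a polarization of $B$ is a finite union of
$\Aut(B)$-orbits. So $G_0\sim G/\Aut(B)$.
\end{itemize}
The finiteness in the second observation is a theorem of Narasimhan and Nori
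\cite{NN}. Their proof relies on the work of Borel and Harish-Chandra, so we
prove it directly, from Hermite's inequality for quadratic forms (Lemma
\ref{finite}).

\subsection{Earlier work}
The definitions of the monodromy group and of mirror families of abelian
varieties are due to Lunts. They build on the work of Golyshev, Lunts and
Orlov \cite{GLO}. Lemma \ref{domain}, which we prove by a matrix computation,
is in substance \cite[8.4.1, 9.4.2]{GLO}. A forerunner of Proposition
\ref{sandwich} is the remark in \cite[0.9.1]{GLO} that integral points of the
Hodge group lie in the Mukai--Polishchuk group of the mirror. The geometry of
numbers on the endomorphism ring is a known tool for finding small
polarizations \cite{MW}, \cite{GR}, and we claim no novelty for the technique
of Lemma \ref{finite}.

For K3 surfaces, monodromy and autoequivalences had already been compared in
\cite{Sz} and \cite{HLOY}. Fan and Lai \cite{FL} treat the related case of
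lattice polarized abelian surfaces.

\subsection{Organization of the paper}
Section 2 states the facts that we use about autoequivalences and defines the
monodromy group. Parts (a) and (b) of Theorem \ref{main} are proved in Sections
3 and 4. Section 5 is a supplement, not needed for Theorem \ref{main}. It
treats the theorems of \cite{Lu} on hyperk\"ahler manifolds and on toric
hypersurfaces. No result proved in \cite{Lu} is used anywhere.

\section{Generalities on autoequivalences and monodromy}

\subsection{The group $G^{eq}(X)$}
Derived categories enter Theorem \ref{main} through two known facts, which are
also the starting point of \cite{Lu}.

\begin{thm}\label{known}
(1) \cite{HLOY} If $X$ is a projective K3 surface, $G^{eq}(X)$ is a subgroup
of index at most two in the group of Hodge isometries of the Mukai lattice
$H^\bullet(X,\bbZ)$.

(2) \cite{Or}, \cite[Sect.~4]{GLO} If $A$ is an abelian variety, there is an
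exact sequence $1\to\bbZ/2\bbZ\to G^{eq}(A)\to U(A)\to1$, with $U(A)$ as in
\ref{notation}.
\end{thm}

\subsection{Monodromy group}
Let $f:\cX\to S$ be a family with connected base whose local system
$\mathbf R^\bullet f_*\bbQ$ is trivial. The fibers may carry an additional
structure, such as a lattice polarization. Let a discrete group $G$ act
compatibly on $S$ and on the local system, and let $K$ be the kernel of its
action on $S$.

\begin{defn}[{\cite[Def.~2.2]{Lu}}]\label{def mon}
We put $G^{mon}(\cX)=G/K$ provided that
\begin{itemize}
\item[(M1)] $G$ acts faithfully on $H^0(S,\mathbf R^\bullet f_*\bbQ)$;
\item[(M2)] $G/K$ acts freely on a dense invariant subset $S^0\subset S$ whose
complement is a countable union of closed subsets;
\item[(M3)] two points of $S^0$ have isomorphic fibers exactly when they lie
in the same $G$-orbit.
\end{itemize}
\end{defn}

\section{Conjecture \ref{conj} for mirror families of K3 surfaces}

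\subsection{The mirror families}\label{k3 families}
Let $L$ be the K3 lattice and $U$ the hyperbolic plane. Following \cite{Do},
take primitive sublattices $M,M^\vee\subset L$ of signatures $(1,s)$ and
$(1,18-s)$ such that
$$N:=M^\perp=U\oplus M^\vee .$$
Since $L=U\oplus U^\perp$, we also have $(M^\vee)^\perp=U\oplus M$.

A \emph{marked ample $M$-polarized} K3 surface is a K3 surface $X$ with an
isometry $u:H^2(X,\bbZ)\to L$ such that $u^{-1}(M)$ lies in $\Pic X$ and
contains an ample class. These pairs have a fine moduli space $\fM$. The group
$\Gamma_M=\{g\in O(L): g|_M=1\}$ acts on $\fM$ by changing $u$. Let $S$ be a
connected component of $\fM$ and $\cU_M\to S$ the universal family. Its fibers
are regarded as surfaces with the additional structure $u^{-1}|_M$. The
families $\cU_M$ and $\cU_{M^\vee}$ are called \emph{mirror symmetric}.

The period domain
$$\Omega=\{[\sigma]\in\bbP(N_\bbC):(\sigma,\sigma)=0,\
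(\sigma,\bar\sigma)>0\}$$
has two components. It is open in a smooth quadric of positive dimension, so
no nonempty open subset of $\Omega$ lies in a proper linear subspace. We use
the Torelli theorems and the surjectivity of the period map
\cite[Ch.~6, 7]{H2} in the following form.

\smallskip
(T) \emph{The period map $\fM\to\Omega$ is a local isomorphism. If
$\kappa\in M$ and $(\kappa,\kappa)>0$, it identifies the open set
$\fM_\kappa$, on which $\kappa$ is ample, with the complement in $\Omega$ of
the locally finite union of the sets $\delta^\perp$, where $\delta\in L$,
$(\delta,\delta)=-2$, $(\delta,\kappa)=0$.}
\smallskip

This avoids the finer structure of $\fM$, which is delicate; see \cite{AE}.

\subsection{Proof of Theorem \ref{main}(a)}

\begin{lemma}\label{lattice}
Let $P$ be a nondegenerate primitive sublattice of a nondegenerate lattice
$P'$. Restriction identifies $\{g\in O(P'):g|_{P^\perp}=1\}$ with a subgroup
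of finite index in $O(P)$.
\end{lemma}

\begin{proof}
Injectivity is clear. Choose $m>0$ with $mP'\subset P\oplus P^\perp$. If
$g\in O(P)$ is congruent to $1$ modulo $m$, then $g\oplus1$ preserves $P'$.
\end{proof}

Call a point of $S$ \emph{generic} if its period is not an eigenvector of any
nonscalar element of $\End(N_\bbQ)$. The other points form a countable union
of proper analytic subsets, so the set $S^0$ of generic points is dense.

Let $G\subset\Gamma_M$ be the stabilizer of $S$, and choose $\kappa\in M$ which
is ample at some point of $S$. By (T), $\fM_\kappa$ has two components. They
are permuted by $\Gamma_M$ and one of them lies in $S$. Hence
$[\Gamma_M:G]\le2$.

Condition (M1) for $G$ is obvious. An element of $G$ which fixes a generic
point is $\pm1$ on $N$. Conversely, an element which is $\pm1$ on $N$ fixes
all periods and all classes in $M$, so by (T) it acts trivially on $S$. This
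gives (M2), with $|K|\le2$. An isomorphism $\varphi:X\to X'$ between
$M$-polarized fibers gives the element $u\varphi^*u'^{-1}\in\Gamma_M$, which
takes $(X',u')$ to $(X,u)$ and therefore lies in $G$. This gives (M3). So
$G^{mon}(\cU_M)\sim\Gamma_M$, and by Lemma \ref{lattice}
\begin{equation}\label{k3 mon}
G^{mon}(\cU_M)\sim O(N)=O(U\oplus M^\vee).
\end{equation}

Now let $X$ be a generic fiber of $\cU_M$. No nonzero $l\in N$ is orthogonal to
its period, since the operator $x\mapsto(x,l)l$ is not scalar. Hence
$\Pic X=M$, and the algebraic part of the Mukai lattice is $U\oplus M$, with
orthogonal complement $N$. Every Hodge isometry preserves $N$ and, by
genericity, acts on it as $\pm1$. Every isometry which is trivial on $N$ is a
Hodge isometry. So Theorem \ref{known}(1) and Lemma \ref{lattice} give
$G^{eq}(\cU_M)\sim O(U\oplus M)$. Replacing $M$ by $M^\vee$ here and comparing
with \eqref{k3 mon} proves the assertion. \qed

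\section{Conjecture \ref{conj} for mirror families of abelian varieties}

\subsection{Notation}\label{notation}
Let $A=(V/\Gamma,J)$ be an abelian variety, with $\Gamma=H_1(A,\bbZ)$,
$V=\Gamma_\bbR$ and complex structure $J$. We add the subscript $A$ when
needed. Automorphisms of $A$ are understood to fix the origin.

We identify a bilinear form $\phi$ on $V$ with the map $V\to V^*$,
$v\mapsto\phi(v,\cdot)$. Its pullback by $g\in\End(V)$ is $g^*\phi=g^t\phi g$.
The group $NS_A$ consists of the integral $J$-invariant skew forms, that is, of
the skew elements of $\Hom(A,\hat A)$. A class $\phi\in NS_{A,\bbR}$ is
\emph{ample} if $\phi(Jv,v)>0$ for $v\ne0$. A \emph{polarization} is an
integral ample class. The set
$$C_A=\{\phi_1+i\phi_2:\ \phi_1,\phi_2\in NS_{A,\bbR},\ \phi_2\text{ ample}\}$$
is open and convex in $NS_{A,\bbC}$.

The lattice $\Lambda_A=\Gamma\oplus\Gamma^*$ carries the form
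$Q((v,\xi),(v',\xi'))=\xi(v')+\xi'(v)$. The complex structure of
$A\times\hat A$ is the isometry $\bJ_A=J\oplus(J^t)^{-1}$ of
$\Lambda_{A,\bbR}$. Put
$$R_A=\{x\in\End(\Lambda_{A,\bbQ}):x\bJ_A=\bJ_Ax\},\qquad
U(A)=R_A\cap O(\Lambda_A,Q),$$
and $R_{A,\bbR}=R_A\otimes\bbR$. Let $U(A)_\bbQ$ be the identity component of
the Zariski closure of $U(A)$. The Hodge group $Hdg_A$ is the smallest
algebraic $\bbQ$-subgroup of $GL(\Lambda_{A,\bbQ})$ whose real points contain
the circle $\exp(\bbR\bJ_A)$.

\subsection{The operators $I_\omega$}
For skew elements $\phi\in\Hom(A,\hat A)_\bbR$ and
$\psi\in\Hom(\hat A,A)_\bbR$ the matrices
$$\ell(\phi)=\begin{pmatrix}1&0\\ \phi&1\end{pmatrix},\qquad
\ell'(\psi)=\begin{pmatrix}1&\psi\\0&1\end{pmatrix}$$
are isometries lying in $R_{A,\bbR}$. Inversion exchanges the invertible
elements of $\Hom(A,\hat A)_\bbR$ and $\Hom(\hat A,A)_\bbR$, because it does so
for the rational ones, which are dense. For $\omega=\phi_1+i\phi_2\in C_A$
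define
\begin{equation}\label{I}
\begin{gathered}
I_{i\phi_2}=\begin{pmatrix}0&-\phi_2^{-1}\\ \phi_2&0\end{pmatrix}
=\ell'(-\phi_2^{-1})\,\ell(\phi_2)\,\ell'(-\phi_2^{-1}),\\
I_\omega=\ell(\phi_1)\,I_{i\phi_2}\,\ell(\phi_1)^{-1}.
\end{gathered}
\end{equation}
Let $\cD_A$ be the set of isometries $I\in R_{A,\bbR}$ such that $I^2=-1$ and
$Q(I\bJ_Ax,x)>0$ for all $x\neq0$. It is clearly stable under conjugation by
isometries in $R_{A,\bbR}$, and in particular by $U(A)$.

\begin{lemma}\label{domain}
(1) The map $\omega\mapsto I_\omega$ is a homeomorphism $C_A\to\cD_A$.

(2) The $(-i)$-eigenspace of $I_\omega$ is the graph of
$\omega:V_\bbC\to V^*_\bbC$. So a real operator commutes with $I_\omega$ if and
only if it preserves this graph.

(3) $I_\omega\in U(A)_\bbQ(\bbR)$.
\end{lemma}

\begin{proof}
(1) For $x=(v,\phi_2w)$ we have
$$Q(I_{i\phi_2}\bJ_Ax,x)=\phi_2(Jv,v)+\phi_2(Jw,w).$$
So $I_{i\phi_2}$ lies in $\cD_A$, and hence so does its conjugate $I_\omega$.
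The top row of $I_\omega$ is $(\phi_2^{-1}\phi_1,\,-\phi_2^{-1})$, from which
$\omega$ is recovered continuously.

It remains to prove surjectivity. Let
$I=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\cD_A$. An
isometry with square $-1$ is skew-adjoint. Thus $b$ is skew, $d=-a^t$, and
\begin{equation}\label{square}
a^2+bc=-1,\qquad ab+bd=0 .
\end{equation}
For $x=(0,\xi)$ the positivity condition reads $-\xi(bJ^t\xi)>0$. So $b$ is
invertible. Put $\phi_2=-b^{-1}$; taking $\xi=\phi_2w$ we get
$\phi_2(Jw,w)>0$, so $\phi_2$ is ample. The second equation in \eqref{square}
gives $\phi_2a=a^t\phi_2$, so $\phi_1:=\phi_2a$ is skew and lies in
$NS_{A,\bbR}$. Now $I$ and $I_{\phi_1+i\phi_2}$ have the same top row, and by
\eqref{square} the top row determines the bottom one.

(2) We have $I_{i\phi_2}(v,i\phi_2v)=-i(v,i\phi_2v)$. Apply $\ell(\phi_1)$. The
other eigenspace is the complex conjugate of this one.

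(3) For integral $\phi$ and $\psi$, the matrices $\ell(\phi)$ and $\ell'(\psi)$
belong to $U(A)$. A lattice is Zariski dense in the vector group that it spans,
and this group is connected. So $\ell(\phi),\ell'(\psi)\in U(A)_\bbQ(\bbR)$ for
real $\phi$ and $\psi$ too. Now use \eqref{I}.
\end{proof}

\subsection{The mirror families}\label{ab families}

\begin{defn}[\cite{GLO}, \cite{Lu}]
Let $\omega_A\in C_A$ and $\omega_B\in C_B$. The pairs $(A,\omega_A)$ and
$(B,\omega_B)$ are \emph{perfectly mirror symmetric} if there is an isometric
identification $\Lambda_A=\Lambda_B=\Lambda$ under which
$$\bJ_B=I_{\omega_A},\quad \bJ_A=I_{\omega_B},\quad
Hdg_B=U(A)_\bbQ,\quad Hdg_A=U(B)_\bbQ.$$
\end{defn}

Fix two such pairs. The centralizer of $R_B$ is a $\bbQ$-group containing the
circle $\exp(\bbR\bJ_B)$, so it contains $Hdg_B$. In other words,
\begin{equation}\label{commute}
U(A)_\bbQ\ \text{commutes with}\ R_B .
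\end{equation}

We regard $GL(V_B)$ as a group of isometries of
$\Lambda_\bbR=V_B\oplus V_B^*$ through $g\mapsto g\oplus(g^t)^{-1}$. It consists
of all the isometries which preserve both summands. The algebra $R_B$ contains
the projections onto these summands and the matrices $\ell(\phi)$,
$\phi\in NS_B$. Therefore \eqref{commute} implies
\begin{equation}\label{fix NS}
U(A)_\bbQ(\bbR)\subset\{g\in GL(V_B):\ g^*\phi=\phi\ \text{for all }
\phi\in NS_B\}.
\end{equation}

By Lemma \ref{domain}(3) this applies to $I_\omega$ for every $\omega\in C_A$.
We obtain complex tori $B_\omega=(V_B/\Gamma_B,I_\omega)$ with
$$B_{\omega_A}=B,\qquad \bJ_{B_\omega}=I_\omega,\qquad
NS_B\subset NS_{B_\omega}.$$
\emph{Every polarization $\theta$ of $B$ is a polarization of $B_\omega$.}
Indeed, the symmetric form $\theta(I_\omega\cdot,\cdot)$ is nondegenerate for
all $\omega$ and is positive definite for $\omega=\omega_A$, and $C_A$ is
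connected. In particular $B_\omega$ is an abelian variety.

In the same way we get abelian varieties $A_\eta=(V_A/\Gamma_A,I_\eta)$ for
$\eta\in C_B$. The families
$$\cA=\{A_\eta\}_{\eta\in C_B},\qquad \cB=\{B_\omega\}_{\omega\in C_A}$$
are called \emph{mirror symmetric}. Their fibers carry no additional structure.

\subsection{The monodromy group of $\cB$}
Each $I_\omega$, $\omega\in C_A$, commutes with $R_B$. Call $\omega$
\emph{generic} if $I_\omega$ commutes with no other element of
$\End(\Lambda_\bbQ)$, that is, if $R_{B_\omega}=R_B$. Generic points of $C_B$
are defined symmetrically.

\begin{lemma}\label{generic}
The nongeneric points of $C_A$ form a countable union of proper analytic
subsets. In particular the generic points are dense.
\end{lemma}

\begin{proof}
By Lemma \ref{domain}(2), a rational operator
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ on
$V_A\oplus V_A^*$ commutes with $I_\omega$ exactly when
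$c+d\omega=\omega(a+b\omega)$. If the operator is not in $R_B$, this polynomial
equation fails at $\omega_A$. Density follows from Baire's theorem.
\end{proof}

Put
$$G=\{g\in GL(\Gamma_B):\ g\cD_Ag^{-1}=\cD_A\}.$$
This group acts on $C_A$ by the rule $I_{g\omega}=gI_\omega g^{-1}$, and on the
family $\cB$ by the isomorphisms $g:B_\omega\to B_{g\omega}$.

\begin{prop}\label{spread}
Let $g\in GL(\Gamma_B)$ satisfy $gI_\omega g^{-1}=I_{\omega'}$, where
$\omega,\omega'\in C_A$ and $\omega$ is generic. Then $\omega'$ is generic and
$g\in G$.
\end{prop}

\begin{proof}
We have $gR_Bg^{-1}=R_{B_{\omega'}}\supset R_B$, and equality holds by
dimension. So $\omega'$ is generic and $g$ normalizes $R_B$.

Since $\bJ_A=I_{\omega_B}\in R_{B,\bbR}$, a rational operator commuting with
$R_B$ lies in $R_A$. Commuting with $R_B$ is a rational linear condition, so a
real operator commuting with $R_B$ lies in $R_{A,\bbR}$. This applies to
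$I=gI_\tau g^{-1}$ for any $\tau\in C_A$. Then $I$ and $\bJ_A$ are commuting
isometries with square $-1$, so the form $Q(I\bJ_A\cdot,\cdot)$ is symmetric and
nondegenerate. It is positive definite for $\tau=\omega$, hence for all $\tau$
by connectedness. Thus $g\cD_Ag^{-1}\subset\cD_A$. The same reasoning applies to
$g^{-1}$.
\end{proof}

\begin{cor}\label{mon}
$G^{mon}(\cB)=G/\Aut(B)$.
\end{cor}

\begin{proof}
Let $S^0$ be the set of generic points. The group $G$ acts faithfully on
$H^1(B,\bbQ)$, which gives (M1). The group $\Aut(B)=GL(\Gamma_B)\cap R_B$
commutes with every $I_\omega$, and by definition it is the whole stabilizer of
each generic point. So $K=\Aut(B)$. Proposition \ref{spread} shows that $S^0$ is
invariant, and with Lemma \ref{generic} we get (M2). Finally, an isomorphism
$B_\omega\to B_{\omega'}$ is an element $g\in GL(\Gamma_B)$ with
$gI_\omega g^{-1}=I_{\omega'}$. So (M3) also follows from Proposition
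\ref{spread}.
\end{proof}

\begin{remark}
This is the same group as in \cite{Lu}, where $G$ is defined as the set of all
isomorphisms between fibers whose Hodge group is $Hdg_B$. Such fibers are
generic, so these isomorphisms lie in our $G$. Conversely, an element $g$ of our
$G$ maps $B$ to a fiber with Hodge group $g\,Hdg_B\,g^{-1}$. That group is
contained in $Hdg_B$, since by \eqref{I} the circle $\exp(\bbR I_\omega)$ is
generated by $I_\omega$ inside a copy of $SL_2(\bbR)$ in $U(A)_\bbQ(\bbR)$,
namely the conjugate by $\ell(\phi_1)$ of the group generated by
$\ell(\bbR\phi_2)$ and $\ell'(\bbR\phi_2^{-1})$. By dimension it equals $Hdg_B$.
\end{remark}

\subsection{The action of $G$ on $NS_B$}\label{action}
An element $g\in G$ is an isomorphism from $B$ to some $B_\omega$. By
\ref{ab families}, the pullback $g^*$ therefore maps $NS_B$ to itself and
polarizations to polarizations. Let $G_0$ be the kernel of this action of $G$ on
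$NS_B$.

\begin{prop}\label{sandwich}
Inside $O(\Lambda,Q)$ we have
$$U(A)\cap U(A)_\bbQ(\bbR)\ \subset\ G_0\ \subset\ U(A).$$
In particular, $G_0$ is a subgroup of finite index in $U(A)$.
\end{prop}

\begin{proof}
An element of the group on the left preserves $\Lambda$ and $\cD_A$. By
\eqref{fix NS} it lies in $GL(\Gamma_B)$ and fixes every class in $NS_B$. So it
belongs to $G_0$.

If $g\in G_0$, then $g^*\omega_B=\omega_B$, so $g$ preserves the graph of
$\omega_B$. By Lemma \ref{domain}(2) it commutes with $I_{\omega_B}=\bJ_A$. As
$g$ is an isometry of $\Lambda$, it belongs to $U(A)$.

The last assertion holds because an algebraic group has finitely many
components.
\end{proof}

\subsection{A finiteness lemma}
In this subsection $B=(V/\Gamma,J)$ may be any abelian variety. Let $n=\dim B$.
Fix a polarization $\theta$ and give $V$ the inner product
$\theta(J\cdot,\cdot)$. For any polarization $\lambda$ the operator
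$\theta^{-1}\lambda$ represents the inner product $\lambda(J\cdot,\cdot)$. So it
is positive and self-adjoint, and its norm is at most its trace. Since $NS_B$ is
discrete, for every $c$ the set
\begin{equation}\label{Pc}
P_c=\{\text{polarizations }\lambda:\ \tr(\theta^{-1}\lambda)\le c\}
\quad\text{is finite.}
\end{equation}

Recall Hermite's inequality \cite[Sect.~2.2]{Ma}: a lattice of rank $r$ with a
positive definite quadratic form $q$ has a basis $e_1,\dots,e_r$ such that
$$q(e_1)\cdots q(e_r)\le(4/3)^{r(r-1)/2}\disc q ,$$
where $\disc q$ is the Gram determinant. Determinants of forms on $V$ are
computed in a basis of $\Gamma$.

\begin{lemma}[Narasimhan--Nori]\label{finite}
The polarizations $\theta'$ with $\det\theta'=\det\theta$ form finitely many
$\Aut(B)$-orbits.
\end{lemma}

\begin{proof}
Let $D=\det\theta$ and let $r$ be the rank of $E=\End(B)$. ``Bounded'' will mean
bounded independently of $\theta'$. We first find an isogeny $x\in E$ for which
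$x^*\theta'$ lies in a fixed set $P_c$.

The operator $s=D\theta^{-1}\theta'$ lies in $E$, is positive and self-adjoint,
and has determinant $D^{2n}$. The adjoint of $x\in E$ is
$x^\dagger=\theta^{-1}x^t\theta$. Hence
$$q(x):=\tr(D\theta^{-1}x^t\theta'x)=\tr(x^\dagger sx)$$
is a positive definite quadratic form on $E$ with integer values. Its
discriminant is that of the fixed form $\tr(x^\dagger x)$ multiplied by the
determinant of $x\mapsto sx$, which is the index $[E:sE]$. By Cramer's rule
$D^{2n}s^{-1}\in E$, so this index is at most $D^{2nr}$. Thus $\disc q$ is
bounded. Take a basis $e_1,\dots,e_r$ as in Hermite's inequality. Every $q(e_j)$
is at least $1$, so every $q(e_j)$ is bounded.

The polynomial $\det(t_1e_1+\dots+t_re_r)$ has degree $2n$, and it is nonzero
because $1\in E$. So it does not vanish identically on $\{0,1,\dots,2n\}^r$. This
gives an isogeny $x$ with $q(x)$ bounded, as required.

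By \eqref{Pc} there are finitely many possibilities for $\lambda=x^*\theta'$. The
lattice $x^{-1}\Gamma$ contains $\Gamma$ with index
$|\det x|=(\det\lambda/D)^{1/2}$, so there are finitely many possibilities for
the pair $(\lambda,x^{-1}\Gamma)$. Suppose that $(\theta',x)$ and $(\theta'',y)$
give the same pair. Then $yx^{-1}$ maps $\Gamma$ onto itself and commutes with
$J$. So it is an automorphism of $B$, and $(yx^{-1})^*\theta''=\theta'$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(b)}
By symmetry it is enough to compare $G^{eq}(\cA)$ with $G^{mon}(\cB)$. If
$\eta\in C_B$ is generic, then $R_{A_\eta}=R_A$ and so $U(A_\eta)=U(A)$. Lemma
\ref{generic} (for $C_B$), Theorem \ref{known}(2) and Proposition \ref{sandwich}
give
$$G^{eq}(\cA)\sim U(A)\sim G_0 .$$
By Corollary \ref{mon} it remains to show that the homomorphism
$G_0\to G/\Aut(B)$ has finite kernel and image of finite index. Fix a
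polarization $\theta$ of $B$.

The kernel preserves the lattice $\Gamma_B$ and the inner product
$\theta(J_B\cdot,\cdot)$, so it is finite.

Let $G_\theta\subset G$ be the stabilizer of $\theta$. It permutes each of the
finite sets $P_c$, and $P_c$ spans $NS_{B,\bbQ}$ for large $c$. So $G_0$ has
finite index in $G_\theta$. By \ref{action} the $G$-orbit of $\theta$ consists of
polarizations, and they all have determinant $\det\theta$. By Lemma \ref{finite}
the set $G_\theta\backslash G/\Aut(B)$ is finite. Since $\Aut(B)$ is normal in
$G$, this says that the image of $G_\theta$ has finite index in $G/\Aut(B)$.
Hence so does the image of $G_0$. \qed

\section{Supplement: the Zariski closure of $G^{eq}(X)$}

Let $L^{eq}(X)$ be the Lie algebra of the Zariski closure of $G^{eq}(X)$, and
assume that $X$ has trivial canonical bundle. The group $G^{eq}(X)$ preserves
the parity of degrees and the Mukai pairing
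$\langle a,b\rangle=\sum_k i^k\int_Xa_k\,b$, where $a_k$ is the component of
degree $k$. It commutes with the real operator $W$ which is $i(p-q)$ on
$H^{p,q}$ \cite[Sect.~5.2]{H1}. It also preserves a lattice of full rank in
$H^\bullet(X,\bbQ)$, coming from topological K-theory \cite{AT}.

\subsection{Hyperk\"ahler manifolds}
Let $\fg_{NS}\subset\fg_{tot}\subset\End(H^\bullet(X,\bbQ))$ be the Lie algebras
generated by the Lefschetz $\mathfrak{sl}_2$-triples $(e_\kappa,h,f_\kappa)$,
where $\kappa$ runs over the ample classes and over all rational hard Lefschetz
classes, respectively. The following inclusion is proved in
\cite[Thm.~3.5]{Lu} after restriction to the $\fg_{NS}$-submodule generated by
$1$. It holds on the whole cohomology.

\begin{thm}
If $X$ is a projective hyperk\"ahler manifold, then
$L^{eq}(X)\subset\fg_{NS}$.
\end{thm}

\begin{proof}
Give $H^2(X,\bbQ)$ the Beauville--Bogomolov form and put
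$\tilde H=H^2(X,\bbQ)\oplus U_\bbQ$. Write $\tilde H=\tilde N\oplus T$, where
$\tilde N=NS(X)_\bbQ\oplus U_\bbQ$ and $T=\tilde N^\perp$. We quote two results,
both also used in \cite{Lu}. By \cite{LL} and \cite{Ve} there is an isomorphism
$\fg_{tot}\simeq\mathfrak{so}(\tilde H)$ under which $\fg_{NS}$ becomes
$\mathfrak{so}(\tilde N)$; moreover $W$ lies in $\fg_{tot}\otimes\bbR$ and
becomes $W|_{H^2}\oplus0$. By \cite[Thm.~A]{Ta}, $G^{eq}(X)$ normalizes
$\fg_{tot}$.

It follows that $G^{eq}(X)$ normalizes
$\mathfrak z=\{x\in\fg_{tot}:[x,W]=0\}$. As $\tilde N$ is the rational kernel
of $W$ on $\tilde H$, we have
$\mathfrak z=\mathfrak{so}(\tilde N)\oplus\mathfrak k$ with
$\mathfrak k\subset\mathfrak{so}(T)$. If an element of $\mathfrak k$ kills the
line $H^{2,0}$, its image is orthogonal to this line and so lies in
$\tilde N\cap T=0$. Thus $\mathfrak k$ acts faithfully on a line and is abelian.
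Since $\dim\tilde N\ge3$, the algebra $\fg_{NS}$ is semisimple and equals
$[\mathfrak z,\mathfrak z]$. So $G^{eq}(X)$ normalizes $\fg_{NS}$.

Let $\mathbf G$ be the connected algebraic group with Lie algebra $\fg_{NS}$, let
$\mathbf H$ be the Zariski closure of $G^{eq}(X)\cdot\mathbf G$, and let
$\mathbf C$ be the centralizer of $\mathbf G$ in $\mathbf H$. A semisimple ideal
is a direct summand, so $\Lie\mathbf H=\fg_{NS}\oplus\Lie\mathbf C$. For ample
$\kappa$ the operators $e_\kappa$ and $h$ commute with $W$ and are skew for the
Mukai pairing. By its uniqueness, $f_\kappa$ has the same properties. So
$\mathbf H$ preserves $W$ and the Mukai pairing. The group $\mathbf C(\bbR)$
commutes in addition with $h$ and $e_\kappa$. It therefore preserves the Hodge
and Lefschetz decompositions and the Poincar\'e pairing, hence also the
Hodge--Riemann inner product. So $\mathbf C(\bbR)$ is compact, and so is
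$(\mathbf H/\mathbf G)(\bbR)$.

Since $G^{eq}(X)$ preserves a lattice in $H^\bullet(X,\bbQ)$, it preserves a
lattice in every algebraic representation of $\mathbf H$ over $\bbQ$
\cite[Sect.~7]{Bo}. Its image in $(\mathbf H/\mathbf G)(\bbR)$ is thus discrete,
hence finite. So a subgroup of finite index in $G^{eq}(X)$ lies in $\mathbf G$.
\end{proof}

\subsection{Calabi--Yau hypersurfaces in toric varieties}
The proof of the next theorem in \cite{Lu} appeals to a lemma of Deligne. We use
only the commutator identity that underlies such lemmas; compare
\cite[5.11]{De}.

\begin{thm}[{\cite[Thm.~6.2]{Lu}}]
Let $X$ be a smooth anticanonical hypersurface of odd dimension $n$ in a smooth
toric Fano variety. Then $G^{eq}(X)$ has Zariski dense image in the symplectic
group of the Mukai pairing on $H=H^{even}(X,\bbQ)$.
\end{thm}

\begin{proof}
Identify $\mathfrak{sp}(H)$ with $\Sym^2H$ by letting $a\cdot b$ act as
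$x\mapsto\langle a,x\rangle b+\langle b,x\rangle a$. Then
\begin{equation}\label{bracket}
[a\cdot a,\,b\cdot b]=4\langle a,b\rangle\,a\cdot b .
\end{equation}
Let $\mathfrak l\subset\Sym^2H$ be the Lie algebra of the Zariski closure of the
image. We must show that $\mathfrak l=\Sym^2H$.

The cohomology ring of the toric variety is generated by divisors. By the weak
and hard Lefschetz theorems, the same holds for $H$, and $H^k(X,\cO_X)=0$ for
$0<k<n$. So the Mukai vectors $v(F)=e^{c_1(F)}\sqrt{td_X}$ of line bundles span
$H$, and every line bundle $F$ is spherical. The twist by $F$ acts as the
unipotent operator $x\mapsto x-\langle v(F),x\rangle v(F)$ \cite[8.12]{H1}.
Taking its logarithm gives $v(F)\cdot v(F)\in\mathfrak l$.

Let $F,F'$ be line bundles and let $\cO(1)$ be ample. For $k\gg0$ we have
$\langle v(F),v(F'(k))\rangle=\chi(F,F'(k))\ne0$, so
$v(F)\cdot v(F'(k))\in\mathfrak l$ by \eqref{bracket}. This expression is a
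polynomial in $k$, so it lies in $\mathfrak l$ for $k=0$ as well. The products
$v(F)\cdot v(F')$ span $\Sym^2H$.
\end{proof}

\end{document}
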